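\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Skolem's method in characteristic $>0$]{The Skolem-Mahler-Lech Theorem in Positive Characteristic by Skolem's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}
\begin{abstract}
Derksen showed that the zeroes of a linear recurrence sequence of order $d$ in a field of characteristic $p$ form, up to a finite set, a finite union of arithmetic progressions and of sets parametrized by at most $d-2$ powers of $p$. We give a short proof of this theorem, including the bound $d-2$. The sequence is placed in $\F_q[[t]]$ and interpolated $p$-adically. Its zeroes can then be described using linear algebra and the compactness of $\Z_p$. No automata, heights or Mordell-Lang theorems are needed.
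\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a module over a commutative ring $R$, and let $\N=\{0,1,2,\dots\}$. The shift operator $E$ acts on sequences $a\in M^\N$ by $(Ea)(n)=a(n+1)$. If $P(E)a=0$ for some monic polynomial $P$ over $R$, then $a$ is an {\it $R$-recurrence sequence}, and the least degree of such a $P$ is its {\it order}. We are interested in the set
$$
\cZ(a)=\{n\in\N\mid a(n)=0\}.
$$
By an arithmetic progression we always mean an infinite one, $j+\ell\N$ with $j\in\N$ and $\ell\geq 1$. The classical result is due to Skolem, Mahler and Lech (\cite{Skolem,Mahler,Lech}).

\begin{theorem}\label{thmSML}
For a recurrence sequence $a$ in a field of characteristic $0$, the set $\cZ(a)$ consists of finitely many arithmetic progressions and finitely many further points.
\end{theorem}

As Lech observed, the Frobenius map creates zeroes of another kind in characteristic $p$. We write $q^\N=\{q^k\mid k\in\N\}$ and $q^\Z=\{q^k\mid k\in\Z\}$. A sum of sets is the set of all sums of their elements, so the exponents in different summands vary independently.

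\begin{example}
The sequence $(x+1)^n-x^n-1$ in $\F_p(x)$ has zero set $p^\N$. Derksen found a recurrence sequence in $\F_p(x,y,z)$ with zero set $p^\N\cup(p^\N+p^\N)$ (see \cite[\S1]{Derksen}).
\end{example}

The following notions from \cite{Derksen} account for all such examples.

\begin{definition}\label{defnested}
Let $q>1$ be a power of the prime $p$, let $r\geq1$, and let $c_0,\dots,c_r$ be rational numbers such that $c_0+\cdots+c_r$ and all $(q-1)c_i$ are integers. If $c_1,\dots,c_r$ are nonzero and not all negative, then
$$
\N\cap(c_0+c_1q^\N+\cdots+c_rq^\N)
$$
is an {\it elementary $p$-nested set of order $r$}. A set is {\it $p$-nested of order $\leq r$} if it is a finite union of points of $\N$ and elementary $p$-nested sets of order $\leq r$. (For $r\leq0$ this means that it is finite.) A subset of $\N$ is {\it $p$-normal of order $\leq r$} if it differs in only finitely many elements from the union of such a set with finitely many arithmetic progressions.
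\end{definition}

\begin{remark}\label{remint}
Whenever $S=c_0+c_1q^\N+\cdots+c_rq^\N$ has rational coefficients and lies in $\Z$, the set $\N\cap S$ is $p$-nested of order $\leq r$. Indeed, $c_0+\cdots+c_r$ belongs to $S$, and $(q-1)c_i$ is a difference of two elements of $S$ for $i\geq 1$. So these numbers are integers, and then so is $(q-1)c_0$. Summands with $c_i=0$ can be dropped, and $\N\cap S$ is finite if none of $c_1,\dots,c_r$ is positive.
\end{remark}

Our purpose is to give a simple proof of the main theorem of \cite{Derksen}.

\begin{theorem}[{\cite[Theorem 1.8]{Derksen}}]\label{thmmain}
Let $a$ be a recurrence sequence of order $d$ in a field $K$ of characteristic $p>0$. Then $\cZ(a)$ is $p$-normal of order $\leq d-2$.
\end{theorem}

The idea is as follows. We reduce to an equation $\sum_{i=1}^d\beta_i\alpha_i^x=0$ with $\alpha_i\in1+t\F_q[[t]]$, which makes sense for $p$-adic $x$. Near any point $c$, it is equivalent to a system of equations $\sum_iw_i\alpha_i^{x-c}=0$ with {\it constant\/} coefficients $w_i\in\F_q$. The solution set of such a system is invariant under multiplication of $x-c$ by $q$, so it is enough to study it on the compact set $x-c\in\Z_p\setminus q\Z_p$. There we localize again, and the rank of the system goes up. Each increase of the rank contributes one power of $q$. A solvable system has rank between $1$ and $d-1$, and this explains the bound $d-2$.

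The proof occupies Sections 2--4. Besides linear algebra and the basic properties of $\Z_p$, it relies on two textbook facts, both stated in the proof of Lemma~\ref{lemembed}. In Section~5 we also deduce Derksen's extension to modules.

\begin{theorem}[{\cite[Theorem 1.9]{Derksen}}]\label{thmmod}
Let $R$ be a commutative $\F_p$-algebra, and let $a$ be an $R$-recurrence sequence of order $d$ in an $R$-module $M$. Then $\cZ(a)$ is $p$-normal of order $\leq d-2$.
\end{theorem}

We know of three earlier approaches to Theorem~\ref{thmmain}. Derksen constructs a finite automaton for $\cZ(a)$ by Frobenius splitting, analyzes the loops in its graph, and then removes an ordering condition on the exponents by a separate argument (\cite[\S\S4, 5, 7, 8]{Derksen}). Derksen and Masser obtain $p$-normality in \cite{DM2} from their solution of linear equations over multiplicative groups (\cite{DM1}), which uses heights and derivations. Bell and Moosa (\cite{BM}) deduce $p$-normality, without the bound on the order, from the isotrivial Mordell-Lang theorem of Moosa and Scanlon (\cite{MS}). In related work, Adamczewski and Bell (\cite{AB}) prove automaticity for a larger class of sequences. The recent shorter proof of Dong and Shafrir (\cite{DS}) concerns rings, and takes the Derksen-Masser theorem for fields as an input.

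In the proof below, compactness takes the place of the automaton and of the height estimates, and no ordering of the exponents ever arises. The price is that we obtain no algorithm. Derksen's separate theorem that $\cZ(a)$ can be computed (\cite[Theorem 1.10]{Derksen}) is not reproved here.

Several ingredients come from earlier work. Embedding in a local field and interpolating is the method of Skolem and Lech for Theorem~\ref{thmSML}. In characteristic $p$, completions and descent to the constant field were applied to the Mordell-Lang problem by Abramovich and Voloch (\cite{AV}) and by Ziegler (\cite[\S5]{Ziegler}). Lemma~\ref{lemlocal} is an elementary linear version of that idea, and a local counterpart of Derksen's Frobenius splitting. A descent through linear spaces, with one Frobenius orbit at each step, is also the plan of \cite{DM1}. Passing to subsequences to remove multiple roots, and merging two nearby exponents, are devices from \cite[\S\S2, 9]{Derksen}. Our contribution is the short induction in $\Q_p$ of Section~3, and the observation that it gives the whole theorem.

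\section{Preliminaries}
In this section we move the problem into a ring of power series.

\begin{lemma}\label{lemembed}
Every finitely generated domain $A$ over $\F_p$ embeds in $\F_q[[t]]$ for some power $q$ of $p$.
\end{lemma}
\begin{proof}
By Noether normalization (\cite[Theorem 13.3]{Eis}), $A$ is a finite module over a polynomial subring $\F_p[x_1,\dots,x_s]$. The ring $\F_p[[u]]$ is uncountable, so we can send $x_1,\dots,x_s$ to algebraically independent elements of it. This extends to an embedding of the fraction field of $A$ in a finite extension $L$ of $\F_p((u))$, and the image of $A$ is integral over $\F_p[[u]]$. For any such $L$, the integral closure of $\F_p[[u]]$ in $L$ is isomorphic to some $\F_q[[t]]$ (\cite[II, \S\S2, 4]{Serre}).
\end{proof}

It will be enough to prove the following special case of Theorem~\ref{thmmain}.

\begin{theorem}\label{thmspecial}
Let $\alpha_1,\dots,\alpha_d\in1+t\F_q[[t]]$ be distinct, and let $\beta_1,\dots,\beta_d\in\F_q[[t]]$ be not all zero. Then
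$$
\{n\in\N\mid\beta_1\alpha_1^n+\cdots+\beta_d\alpha_d^n=0\}
$$
is $p$-nested of order $\leq d-2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $P(E)a=0$ with $P$ monic of degree $d$. Consider the subring of $\overline K$ generated by $a(0),\dots,a(d-1)$, the nonzero roots $\lambda$ of $P$, and their inverses. It contains every $a(n)$. By Lemma~\ref{lemembed} we may regard it as a subring of $\F_q[[t]]$, and we may enlarge $\F_q$ so that $q\geq d$.

Each $\lambda$ is a unit, so $\lambda^{q-1}\in1+t\F_q[[t]]$. Let $\mu_1,\dots,\mu_m$ be the distinct values of $\lambda^{q-1}$, so that $m\leq d$. The elements $\alpha_i=\mu_i^q$ are distinct as well. Put $\ell=q(q-1)$. Since $q\geq d$, the polynomial $P(E)$ divides
$$
E^d\prod_{i=1}^m(E^{q-1}-\mu_i)^q=E^d\prod_{i=1}^m(E^{\ell}-\alpha_i).
$$
For $j\geq d$, the sequence $b_j(n)=a(j+\ell n)$ is therefore annihilated by $\prod_i(E-\alpha_i)$. This polynomial has distinct roots, so $b_j(n)=\sum_i\beta_i\alpha_i^n$ for certain $\beta_i\in\F_q((t))$. If all $\beta_i$ vanish, then $\cZ(b_j)=\N$. Otherwise we multiply by a power of $t$ and apply Theorem~\ref{thmspecial}, which shows that $\cZ(b_j)$ is $p$-nested of order $\leq d-2$.

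Up to a finite set, $\cZ(a)$ is the union of the sets $j+\ell\cZ(b_j)$ for $d\leq j<d+\ell$. The map $n\mapsto j+\ell n$ takes $\N$ to an arithmetic progression. Up to a finite set, it takes the elementary $p$-nested set with coefficients $c_0,c_1,\dots,c_r$ to the one with coefficients $j+\ell c_0,\ell c_1,\dots,\ell c_r$. The theorem follows.
\end{proof}

\section{$p$-Adic zero sets}
Fix distinct $\alpha_1,\dots,\alpha_d\in1+t\F_q[[t]]$, and let $\Omega$ be an algebraic closure of $\F_q((t))$. We have $\alpha_i^{q^k}\equiv1\bmod t^{q^k}$, so $n\mapsto\alpha_i^n$ extends by continuity to a homomorphism $\Z_p\to1+t\F_q[[t]]$. Because $q$-th roots exist and are unique in $\Omega$, it extends further to a homomorphism $x\mapsto\alpha_i^x$ from $\Q_p$ to $\Omega^\times$. For $v\in\Omega^d$ and $V\subseteq\Omega^d$ we put
$$
f_v(x)=\sum_{i=1}^dv_i\alpha_i^x,\qquad X(V)=\{x\in\Q_p\mid f_v(x)=0\text{ for all }v\in V\}.
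$$
If $w\in\F_q^d$, then $f_w(qx)=f_w(x)^q$. Hence
\begin{equation}\label{eqscale}
qX(W)=X(W)\quad\text{for all }W\subseteq\F_q^d.
\end{equation}

For $c\in\Z_p$, let $\Delta_c$ be the diagonal matrix with entries $\alpha_1^c,\dots,\alpha_d^c$. Note that $f_v(c+x)=f_{\Delta_cv}(x)$.

\begin{definition}
Let $V\subseteq\F_q[[t]]^d$ and $c\in\Z_p$. Expand each vector $\Delta_cv$ with $v\in V$ as a power series in $t$ with coefficients in $\F_q^d$. We denote by $V_c$ the subspace of $\F_q^d$ spanned by all these coefficients.
\end{definition}

\begin{lemma}\label{lemlocal}
Let $V\subseteq\F_q[[t]]^d$ be finite and let $C\subseteq\Z_p$ be compact. Then there is a finite set $F\subseteq C$ such that
$$
X(V)\cap C\ \subseteq\ \bigcup_{c\in F}\big(c+X(V_c)\big)\ \subseteq\ X(V).
$$
\end{lemma}
\begin{proof}
Fix $c\in C$ and a nonzero $v\in V$. The entries of $\Delta_cv$ span a finite dimensional $\F_q$-space of power series. Choose a basis $g_1,\dots,g_m$ of it in reduced echelon form. Thus the $g_j$ have $t$-adic valuations $e_1<\cdots<e_m$, and the coefficient of $t^{e_i}$ in $g_j$ is $\delta_{ij}$. Write
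$$
\Delta_cv=g_1w_1+\cdots+g_mw_m,\qquad w_j\in\F_q^d.
$$
Then $w_j$ is the coefficient of $t^{e_j}$ in $\Delta_cv$, and every other coefficient is a linear combination of the $w_j$. As $v$ varies, the vectors $w_j$ therefore span $V_c$. For all $x\in\Q_p$ we have
\begin{equation}\label{eqsplit}
f_v(c+x)=g_1f_{w_1}(x)+\cdots+g_mf_{w_m}(x).
\end{equation}
This shows that $c+X(V_c)\subseteq X(V)$.

Now let $x\in q^k\Z_p$, where $k\in\N$ and $q^k>e_m$. Then $f_{w_j}(x)=f_{w_j}(x/q^k)^{q^k}$ lies in $\F_q[[t^{q^k}]]$. So the $j$-th term on the right of (\ref{eqsplit}) is zero or has valuation congruent to $e_j$ modulo $q^k$. The nonzero terms thus have distinct valuations, and $f_v(c+x)=0$ forces $f_{w_j}(x)=0$ for all $j$.

Since $V$ is finite, one $k$ works for all $v$. Hence $X(V)$ and $c+X(V_c)$ agree on the neighborhood $c+q^k\Z_p$ of $c$. Finitely many of these neighborhoods cover $C$.
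\end{proof}

\begin{lemma}\label{lemgrow}
Let $W$ be a nonzero subspace of $\F_q^d$ with $X(W)\neq\emptyset$, and let $c\in\Z_p$ be nonzero. Then $\dim W_c>\dim W$.
\end{lemma}
\begin{proof}
The diagonal entries of $\Delta_c$ are distinct. Indeed, choose $k$ with $q^k/c\in\Z_p$. Raising $\alpha_i^c=\alpha_j^c$ to the power $q^k/c$ gives $\alpha_i^{q^k}=\alpha_j^{q^k}$, and so $i=j$.

Every $w\in W$ is the constant coefficient of $\Delta_cw$, so $W\subseteq W_c$. Suppose that $W=W_c$. Then the $\Omega$-span $\Omega W$ of $W$ is stable under $\Delta_c$, so it contains an eigenvector of $\Delta_c$. It therefore contains a standard basis vector, say the $i$-th. But then $\alpha_i^x=0$ for every $x$ in the nonempty set $X(W)=X(\Omega W)$, which is impossible.
\end{proof}

\begin{proposition}\label{propcone}
Let $W$ be a nonzero subspace of $\F_q^d$. Then $X(W)$ is a finite, possibly empty, union of sets
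$$
c_1q^\Z+\cdots+c_rq^\Z
$$
with $c_i\in\Z_p$ and $0\leq r\leq d-1-\dim W$. (For $r=0$ the set is $\{0\}$.)
\end{proposition}
\begin{proof}
We use descending induction on $\dim W$. There is nothing to prove if $X(W)$ is empty, which is the case for $W=\F_q^d$. So let $X(W)\neq\emptyset$ and $\dim W\leq d-1$.

Apply Lemma~\ref{lemlocal} to $V=W$ and $C=\Z_p\setminus q\Z_p$. Multiply the resulting inclusions by $q^k$ and take the union over all $k\in\Z$. The sets $q^kC$ cover $\Q_p\setminus\{0\}$, while $X(W)$ and $X(W_c)$ are unchanged by (\ref{eqscale}). We get
$$
X(W)\setminus\{0\}\ \subseteq\ \bigcup_{c\in F}\big(cq^\Z+X(W_c)\big)\ \subseteq\ X(W).
$$
By Lemma~\ref{lemgrow} and induction, each $X(W_c)$ is a finite union of sets of the stated form with at most $d-2-\dim W$ summands. So the middle set is as required, and it remains to adjoin $\{0\}$ if $0\in X(W)$.
\end{proof}

\begin{example}
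Let $q=p$ be odd, let $(\alpha_1,\alpha_2,\alpha_3)=(1+t,1-t,1)$, and let $W$ be spanned by $w=(1,1,-2)$. Then $\Delta_1w=w+t(1,-1,0)$, so $W_1$ is the plane of vectors with coordinate sum $0$, and $X(W_1)=\{0\}$. Thus $c=1$ contributes the zeroes $p^\Z$ of $(1+t)^x+(1-t)^x-2$.
\end{example}

\section{Proof of the main result}
It remains to pick out the natural numbers among the $p$-adic zeroes. For $k=(k_1,\dots,k_r)\in\Z^r$ we always put $k_0=0$. We call $k$ {\it $D$-separated\/} if $|k_i-k_j|\geq D$ whenever $0\leq i<j\leq r$. Given $b_0,\dots,b_r\in\Q_p$, all sufficiently large $D$ have the property that
\begin{equation}\label{eqmax}
\Big|\sum_{i=0}^rb_iq^{k_i}\Big|_p=\max_{0\leq i\leq r}|b_iq^{k_i}|_p\quad\text{for all $D$-separated $k$},
\end{equation}
because the nonzero terms then have distinct absolute values.

\begin{lemma}\label{lemint}
For any $c_0,\dots,c_r\in\Q_p$, the set $\N\cap(c_0+c_1q^\Z+\cdots+c_rq^\Z)$ is $p$-nested of order $\leq r$.
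\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being clear. We may assume that $c_1,\dots,c_r$ are nonzero. Put $\sigma(k)=\sum_{i=0}^rc_iq^{k_i}$.

The vectors $k$ that are not $D$-separated are those satisfying one of the finitely many relations $k_j=k_i+h$ with $i<j$ and $|h|<D$. Such a relation merges two terms of $\sigma(k)$ into $(c_i+c_jq^h)q^{k_i}$ and leaves $r-1$ free exponents. By induction, the values of $\sigma$ in $\N$ at these $k$ form a $p$-nested set of order $\leq r-1$. So only the $D$-separated $k$ are left, and we are free to choose $D$ large.

{\bf Case 1:} Some $c_j$ is not in $\Q$. Choose a $\Q$-linear map $\phi:\Q_p\to\Q$ with $\phi(1)=0$ and $\phi(c_j)\neq0$. By (\ref{eqmax}) we have $\phi(\sigma(k))=\sum_i\phi(c_i)q^{k_i}\neq0$ for all $D$-separated $k$, once $D$ is large. None of these $\sigma(k)$ is rational.

{\bf Case 2:} All $c_j$ are in $\Q$. Take $D$ so large that (\ref{eqmax}) holds for $c_0,\dots,c_r$, and that $|c_iq^D|_p\leq1<|c_iq^{-D}|_p$ for $i\geq1$. Suppose that $k$ is $D$-separated and $\sigma(k)\in\N$. For $i\geq 1$, (\ref{eqmax}) gives $|c_iq^{k_i}|_p\leq1$, so $k_i>-D$. As $|k_i-k_0|\geq D$, we get $k_i\geq D$.

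It now suffices to show that the values of $\sigma$ in $\N$ at {\it all\/} $k$ with $k_1,\dots,k_r\geq D$ form a $p$-nested set of order $\leq r$. For $i\geq 1$ the denominator of $c_iq^D$ is prime to $p$. So there is a power $Q=q^e$, with $e\geq1$, such that $(Q-1)c_iq^D\in\Z$ for all $i\geq1$. The values of $\sigma$ at these $k$ make up the finitely many sets
$$
c_0+c_1q^{l_1}Q^\N+\cdots+c_rq^{l_r}Q^\N,\qquad D\leq l_1,\dots,l_r<D+e.
$$
By the choice of $Q$, each of them lies in a single coset of $\Z$. So it is either disjoint from $\Z$ or contained in $\Z$, and in the second case Remark~\ref{remint} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmspecial}]
Apply Lemma~\ref{lemlocal} to $V=\{(\beta_1,\dots,\beta_d)\}$ and $C=\Z_p$. The set to be described is then
$$
\N\cap X(V)=\bigcup_{c\in F}\N\cap\big(c+X(V_c)\big).
$$
The $\beta_i$ are not all zero, so $\dim V_c\geq1$. By Proposition~\ref{propcone}, the right side is a finite union of sets $\N\cap(c+c_1q^\Z+\cdots+c_rq^\Z)$ with $r\leq d-2$. Each of these is $p$-nested of order $\leq d-2$ by Lemma~\ref{lemint}.
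\end{proof}

With this, Theorem~\ref{thmmain} is proved.

\section{Recurrence sequences in modules}
As in \cite[\S9]{Derksen}, we derive Theorem~\ref{thmmod} from primary decomposition and the following lemma, whose proof is a condensed form of Derksen's. We localize as in \cite[\S2]{DS}, and then use the Frobenius map to reach a field without increasing the order.

\begin{lemma}\label{lemcap}
The $p$-normal sets of order $\leq r$ are closed under finite intersections.
\end{lemma}
\begin{proof}
It suffices to intersect two sets, each an arithmetic progression or an elementary $p$-nested set of order $\leq r$. The case of two progressions is clear.

Consider an elementary set with coefficients $c_i$ and a progression with difference $\ell$. There are $D$ and $e\geq 1$ such that all $c_iq^k$ modulo $\ell\Z$ have period $e$ for $k\geq D$. Split the range of each exponent into the single values below $D$ and $e$ progressions with difference $e$. By Remark~\ref{remint}, this writes the elementary set as a finite union of $p$-nested sets of order $\leq r$, each inside one class modulo $\ell$. Up to a finite set, the intersection is the union of some of them.

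For two elementary sets, we can arrange that they have the same $q$ by splitting the exponents into residue classes. Their intersection then has the form
$$
\N\cap\Big\{\sum_{i=0}^nb_iq^{k_i}\ \Big|\ k\in\N^n,\ \sum_{i=0}^nb_i'q^{k_i}=0\Big\},
$$
where $b_i,b_i'\in\Q$, the first sum is an integer for all $k\in\N^n$, and at most $r$ of $b_1,\dots,b_n$ are nonzero. We show by induction on $n$ that every such set is $p$-nested of order $\leq r$. If all $b_i'$ vanish, this is Remark~\ref{remint}. Otherwise (\ref{eqmax}) gives a $D$ for which no solution $k$ is $D$-separated. So every solution satisfies one of the finitely many relations $k_j=k_i+h$ with $j\geq1$, $i\neq j$ and $0\leq h<D$. Eliminating $k_j$ lowers $n$ and preserves the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmod}]
Let $P(E)a=0$ with $P$ monic of degree $d$. We may assume that $R$ is generated by the coefficients of $P$, and $M$ by $a(0),\dots,a(d-1)$. Then $R$ is Noetherian, and $M$ embeds in a finite direct sum of coprimary quotients of $M$ (\cite[Theorem 3.10]{Eis}). By Lemma~\ref{lemcap} we may assume that $M$ itself is coprimary. This means that, for some prime ideal $\mathfrak p$, a power of $\mathfrak p$ annihilates $M$ and the elements outside $\mathfrak p$ act injectively (\cite[Proposition 3.9]{Eis}).

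Choose a power $q$ of $p$ with $\mathfrak p^qM=0$. Replace $M$ by $M_{\mathfrak p}\supseteq M$ and $R$ by $R_{\mathfrak p}/\mathfrak p^qR_{\mathfrak p}$. The kernel of the endomorphism $x\mapsto x^q$ of $R$ is now the maximal ideal, so its image is a field $K\subseteq R$. We have $P(E)^q=\widetilde P(E^q)$ with $\widetilde P$ monic of degree $d$ over $K$.

For $0\leq j<q$, the sequence $b_j(n)=a(j+qn)$ is annihilated by $\widetilde P(E)$. Its terms span a finite dimensional $K$-space, and its coordinates in a basis are $K$-recurrence sequences of order $\leq d$. By Theorem~\ref{thmmain} and Lemma~\ref{lemcap}, each $\cZ(b_j)$ is $p$-normal of order $\leq d-2$. Hence so is $\cZ(a)=\bigcup_j(j+q\cZ(b_j))$.
\end{proof}

\section{Open problems}
Two questions about the method remain.

{\bf Effectivity.} Lemma~\ref{lemlocal} does not say how to find the set $F$. Its points need not be rational, as the function $\alpha^x-\alpha^\theta$ with $\alpha=1+t$ and $\theta\in\Z_p\setminus\Q$ shows. Can one choose the embedding in Lemma~\ref{lemembed} so that the argument yields an algorithm, as the proofs in \cite{Derksen,DM2} do?

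{\bf Several exponents.} For sums of terms $\beta_i\alpha_{i1}^{x_1}\cdots\alpha_{in}^{x_n}$, the matrix $\Delta_c$ may have repeated eigenvalues for some $c\neq0$, so the proof of Lemma~\ref{lemgrow} does not apply. Is there a substitute that gives an equally short proof of the qualitative results of \cite{DM1}?

\end{document}
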